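\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\dif{\,{\rm d}}
\def\one{{\mathbf 1}}
\begin{document}
\title{Forcible permutons with non-forcible graphons:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glebov, Grzesik, Klimo\v sov\'a and Kr\'al' proved that a permuton made of
monotone blocks, or of quasirandom blocks, with geometrically decreasing sizes
is finitely forcible, while no non-zero graphon made of copies of one block in
the same way is. We give short elementary proofs of these results in their full
generality. The permutons are forced by polynomial identities involving at most
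two points of the unit square, and the graphons are handled by changing the
constant term of a polynomial.
\end{abstract}

\section{Introduction}

Large dense graphs and large permutations have analytic models, known as
graphons and permutons; see the monograph~\cite{book} for the former, and the
paper~\cite{hkmrs} and the survey~\cite{bfw} for the latter. Such a model is
determined by the densities of all finite substructures, and it is called
finitely forcible if finitely many of them already suffice. The first examples
came from quasirandomness: constant graphons~\cite{cgw} and the uniform
permuton~\cite{hoeffding,kp} are finitely forcible. Lov\'asz and
S\'os~\cite{lsos} added all step graphons to the list, and Lov\'asz and
Szegedy~\cite{lsz} found examples with infinite structure. By a result of
Cooper, Kr\'al' and Martins~\cite{ckm}, every graphon occurs inside a finitely
forcible one.

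The inversions of a permutation form a graph, and so every permuton gives rise
to a graphon. The main result of Glebov, Grzesik, Klimo\v sov\'a and
Kr\'al'~\cite{ggkk} is that finite forcibility can be lost in this passage. For
$\alpha\in(0,1)$, place blocks of sizes $(1-\alpha)\alpha^i$, $i\ge 0$, along
the diagonal of the unit square. Decreasing blocks give a permuton
$\mu^m_\alpha$, uniform blocks give a permuton $\mu^r_\alpha$, and copies of a
graphon $W$ give a graphon $W_{\to\alpha}$. They showed that $\mu^m_\alpha$ and
$\mu^r_\alpha$ are finitely forcible for every $\alpha$, and that
$W_{\to\alpha}$ is not finitely forcible unless $W=0$ almost
everywhere~\cite[Theorems 7, 10 and 13]{ggkk}. We reprove these three statements
as Theorems~\ref{thm-mono}, \ref{thm-rand} and~\ref{thm-graphon}. The original
proofs are the only earlier ones that we know of.

The hardest part of~\cite{ggkk} concerns $\mu^r_\alpha$. It uses two lemmas
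based on the Cauchy--Schwarz inequality, an analysis of the transitive closure
of a relation on the support, and an identity among eight functions built from
rooted densities. We replace all of this with one observation: on each block,
the distribution function of $\mu^r_\alpha$ plus a fixed multiple of $x+y$ is an
affine function of the product $xy$. This yields a single identity, which forces
the shape of the blocks, their uniformity and their sizes at once. For
$\mu^m_\alpha$, we compare the mass of a segment with that of a strip, and no
description of the permutons avoiding $231$ and $312$ is needed. For graphons,
we use homomorphism densities of connected graphs and Newton's identities. They
replace the reduction to unions of cliques, the Implicit Function Theorem and
the summation over partitions in~\cite{ggkk}.

Several ingredients are not new. The sampling argument of
Lemma~\ref{lm-sample} is that of~\cite{kp,ggkk} and goes back to
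Hoeffding~\cite{hoeffding}. From~\cite{ggkk} we also keep the
constraint~\eqref{eq-m1}, the use of one extremal density to exclude gaps
between blocks, and the plan of moving $n+1$ block sizes of a graphon while
preserving $n$ power sums. The formula~\eqref{eq-sum} is standard for direct
sums of graphons, see~\cite{janson}, and polynomials differing by a constant are
a classical tool in the Prouhet--Tarry--Escott problem, see~\cite{bi}.

The proofs are in Sections~\ref{sect-infinite} and~\ref{sect-graphon}.
Section~\ref{sect-finite}, which is not used later, covers the remaining result
of~\cite{ggkk}, on permutons with finite structure. There we only shorten the
original argument.

\section{Notation}

This section fixes the terminology and provides the one general tool that we
need.

\subsection{Permutons}

A {\em permuton} is a Borel probability measure $\mu$ on $[0,1]^2$ whose two
marginals are uniform. We write $\lambda_A$ for the uniform probability measure
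on a segment or a square $A$, and $\lambda$ for $\lambda_{[0,1]^2}$. Take $n$
independent points with law $\mu$ and list them from left to right. The ranks of
their heights form a permutation of order $n$, and the {\em density}
$d(\sigma,\mu)$ is the probability that this permutation is $\sigma$. A permuton
is {\em finitely forcible} if there is a finite set of permutations whose
densities distinguish it from every other permuton.

The function $F_\mu(x,y)=\mu([0,x]\times[0,y])$ is continuous and determines
$\mu$. Two points $(x,y)$ and $(x',y')$ form an {\em inversion} if
$(x-x')(y-y')<0$. The points forming an inversion with $(x,y)$ fill two open
quadrants, whose masses are
\begin{equation}
x-F_\mu(x,y)\qquad\mbox{and}\qquad y-F_\mu(x,y).\label{eq-quad}
\end{equation}
In particular, $F_\mu(x,y)\le\min(x,y)$. Equality holds on the boundary of the
unit square.

Call a real function of $\mu$ {\em expressible} if it is a finite linear
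combination of densities $d(\sigma,\mu)$ with coefficients independent of $\mu$.
To prove that a permuton is finitely forcible, it is enough to characterize it
by the values of finitely many expressible functions.

\begin{lemma}
\label{lm-sample}
Let $\Phi$ be a fixed polynomial in the quantities $x_i$, $y_j$,
$F_\mu(x_i,y_j)$, $\one[x_i<x_j]$ and $\one[y_i<y_j]$, where $1\le i,j\le m$.
The integrals of $\Phi$ over the points $(x_1,y_1),\ldots,(x_m,y_m)$ with
respect to $\mu^{\otimes m}$ and with respect to $\lambda^{\otimes m}$ are both
expressible.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is a monomial. Given the $m$ points, the numbers
$x_i$, $y_j$ and $F_\mu(x_i,y_j)$ are the probabilities that a new point with
law $\mu$ lies to the left of $x_i$, below $y_j$, and both, respectively. Take
one new point for each such factor. The first integral becomes the probability
of an event depending only on the horizontal and vertical orders of finitely
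many independent points with law $\mu$. Given the permutation formed by these
points, all their labellings are equally likely. So the conditional probability
of the event does not depend on $\mu$, and the first integral is expressible.

The second integral reduces to one of the first kind with $2m$ points: if these
are independent with law $\mu$, then the points $(x_i,y_{m+i})$, $1\le i\le m$,
are independent with law $\lambda$.
\end{proof}

\subsection{Graphons}

A {\em graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. The
{\em homomorphism density} of a graph $H$ with vertices $1,\ldots,k$ is
\[t(H,W)=\int_{[0,1]^k}\prod_{ij\in E(H)}W(x_i,x_j)\dif x_1\cdots\dif x_k.\]
It is multiplicative over the components of $H$. Two graphons are {\em weakly
isomorphic} if all their homomorphism densities agree. A graphon is {\em
finitely forcible} if finitely many of these densities determine it up to weak
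isomorphism. The paper~\cite{ggkk} uses induced densities instead. This gives
the same notions, because by inclusion and exclusion the densities of $k$-vertex
graphs of either kind are linear combinations of those of the other kind.

For a permuton $\mu$, choose a measurable map $\varphi:[0,1]\to[0,1]^2$ taking
the Lebesgue measure to $\mu$. The {\em associated graphon} $W_\mu$ equals one
at $(u,v)$ if $\varphi(u)$ and $\varphi(v)$ form an inversion, and zero
otherwise. Its densities do not depend on the choice of $\varphi$.

\section{Permutons with finite structure}
\label{sect-finite}

The next theorem is~\cite[Theorem 5]{ggkk}. It applies in particular to the
permutons that are finite combinations of uniform measures on segments and
convex polygons. We use the fact that a semialgebraic set has finitely many
connected components~\cite[Theorem 2.4.5]{bcr}.

\begin{theorem}
\label{thm-finite}
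Let $\mu$ be a permuton and let $p_1,\ldots,p_k$ be distinct polynomials. If
$F_\mu$ agrees at each point of $[0,1]^2$ with one of them, then $\mu$ is
finitely forcible.
\end{theorem}

\begin{proof}
Consider the permutons $\nu$ with $\int\prod_i(F_\nu-p_i)^2\dif\lambda=0$; one
of them is $\mu$. The points of $[0,1]^2$ at which $p_1,\ldots,p_k$ take
distinct values form a dense semialgebraic set. On each of its components, the
continuous function $F_\nu$ agrees with a single $p_i$. Hence there are only
finitely many such $\nu$. Each of them other than $\mu$ differs from $\mu$ in
some moment $\int x^ay^b\dif\nu$. All these integrals are expressible by
Lemma~\ref{lm-sample}.
\end{proof}

\section{Permutons with infinite structure}
\label{sect-infinite}

Fix $\alpha\in(0,1)$ and let $Z_\alpha=\{1,\alpha,\alpha^2,\ldots\}$. For $z>0$,
let $Q_z$ be the open square $(\alpha z,z)^2$ and let $I_z$ be the closed
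segment joining the points $(\alpha z,z)$ and $(z,\alpha z)$. The two permutons
to be forced are
\[\mu^m_\alpha=\sum_{z\in Z_\alpha}(1-\alpha)z\,\lambda_{I_z}
\qquad\mbox{and}\qquad
\mu^r_\alpha=\sum_{z\in Z_\alpha}(1-\alpha)z\,\lambda_{Q_z}.\]
To shorten the formulas, we have applied the map $(x,y)\mapsto(1-x,1-y)$ to the
permutons of~\cite{ggkk}, so that the blocks accumulate at the origin. This map
only permutes the densities and it preserves inversions. Thus it affects neither
finite forcibility nor the associated graphons.

In both cases, we first force every block to have the right form and then apply
the following lemma.

\begin{lemma}
\label{lm-pack}
Let $k>0$ and let $Z\subseteq(0,1]$ be such that the intervals $(\alpha z,z)$,
$z\in Z$, are pairwise disjoint. If
$\sum_{z\in Z}z^k=\sum_{z\in Z_\alpha}z^k$, then $Z=Z_\alpha$.
\end{lemma}

\begin{proof}
Any two elements $z'<z$ of $Z$ satisfy $z'\le\alpha z$. So $Z$ can be listed as
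a finite or infinite sequence $z_0>z_1>\cdots$ with $z_i\le\alpha^i$. Now
compare the two sums term by term.
\end{proof}

\subsection{Union of monotone blocks}

\begin{theorem}
\label{thm-mono}
The permuton $\mu^m_\alpha$ is finitely forcible for all $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
Consider the following two conditions on the points of the support of a
permuton $\mu$:
\begin{align}
(1+\alpha)F_\mu(x,y)&=\alpha(x+y)
  &&\mbox{for every point $(x,y)$,}\label{eq-m1}\\
x+y&=x'+y'
  &&\mbox{for every inversion $(x,y)$, $(x',y')$.}\label{eq-m2}
\end{align}
They are equivalent to the vanishing of the expressible integrals
\begin{gather*}
\int\big((1+\alpha)F_\mu(x,y)-\alpha(x+y)\big)^2\dif\mu\quad\mbox{and}\\
\iint\one[x<x']\,\one[y'<y]\,(x+y-x'-y')^2\dif\mu\dif\mu,
\end{gather*}
because each integrand is non-negative and the set where it is positive is open.
The permuton $\mu^m_\alpha$ satisfies both conditions. Indeed, on its segment
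$I_z$ we have $x+y=(1+\alpha)z$ and $F_{\mu^m_\alpha}=\alpha z$, and every
inversion in its support lies within one segment.

Let $\mu$ be any permuton satisfying \eqref{eq-m1} and \eqref{eq-m2}. Let $Z$ be
the set of all $z>0$ such that the line $x+y=(1+\alpha)z$ meets the support of
$\mu$. By~\eqref{eq-m1}, every point $(x,y)$ of the support on this line has
$\min(x,y)\ge F_\mu(x,y)=\alpha z$, and so it lies on $I_z$. Fix one such point.
By~\eqref{eq-m2}, all points of the support forming an inversion with it are on
the same line, and hence on $I_z$. Therefore \eqref{eq-quad} gives
\[\mu(I_z)\ge x+y-2F_\mu(x,y)=(1-\alpha)z.\]

On the other hand, $I_z$ lies in the vertical strip over $[\alpha z,z]$, whose
mass is the length of $[\alpha z,z]\cap[0,1]$. It follows that $z\le 1$ and that
$I_z$ carries the entire mass of the strip. Since the marginals are uniform, the
restriction of $\mu$ to $I_z$ is $(1-\alpha)z\,\lambda_{I_z}$.

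Different segments $I_z$ are disjoint, so two of these strips cannot share
positive mass. Thus the intervals $(\alpha z,z)$, $z\in Z$, are disjoint, and in
particular $Z$ is countable. The segments cover the support except for the
origin, whence $\mu=\sum_{z\in Z}(1-\alpha)z\,\lambda_{I_z}$. The total mass is
one, so Lemma~\ref{lm-pack} with $k=1$ yields $Z=Z_\alpha$, that is,
$\mu=\mu^m_\alpha$.
\end{proof}

\subsection{Union of random blocks}

The distribution function of $\mu^r_\alpha$ equals $\min(x,y)$ outside the
squares $Q_z$, $z\in Z_\alpha$. On such a square it equals
\[f_z(x,y)=\alpha z+\frac{(x-\alpha z)(y-\alpha z)}{(1-\alpha)z}.\]
We look for an identity satisfied by $f_z$ that does not mention $z$. For a
permuton $\mu$ and a point $(x,y)$, put
\[p=xy\qquad\mbox{and}\qquad L=(1-\alpha)F_\mu(x,y)+\alpha(x+y),\]
and let $p'$ and $L'$ be the same quantities for a point $(x',y')$. Expanding
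the product in $f_z$ shows that, for every $z>0$,
\begin{equation}
F_\mu(x,y)=f_z(x,y)\quad\mbox{if and only if}\quad L=\alpha z+p/z.
\label{eq-line}
\end{equation}
If this holds at both points with the same $z$, then $L'-L=(p'-p)/z$ and
$p'L-pL'=\alpha z(p'-p)$. Hence the quantity
\[\Delta=(L'-L)(p'L-pL')-\alpha(p'-p)^2\]
vanishes.

To confine the two points to one block, we use the weight
\[w(x,y)=\big(x-F_\mu(x,y)\big)\big(y-F_\mu(x,y)\big)\ge 0.\]
It is positive exactly on the set $U_\mu=\{(x,y):F_\mu(x,y)<\min(x,y)\}$, which
is an open subset of $(0,1)^2$. Our constraint is
\begin{equation}
\iint w(x,y)\,w(x',y)\,w(x',y')\,\Delta^2\dif\lambda(x,y)\dif\lambda(x',y')=0.
\label{eq-r}
\end{equation}
It holds for $\mu^r_\alpha$: if the three weights are positive, then $x$, $y$,
$x'$ and $y'$ lie in the same interval $(\alpha z,z)$, $z\in Z_\alpha$, and so
$\Delta=0$.

\begin{lemma}
\label{lm-block}
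If a permuton $\mu$ satisfies \eqref{eq-r}, then every connected component of
$U_\mu$ is a square $Q_z$ with $z\in(0,1]$, and $F_\mu=f_z$ on this square.
\end{lemma}

\begin{proof}
The integrand in \eqref{eq-r} is continuous and non-negative, so it vanishes
everywhere. Let $R\subseteq U_\mu$ be a closed axis-parallel square and let
$(x,y)$ be its lower left corner. For every other point $(x',y')$ of $R$, we
have $\Delta=0$ and $p'>p>0$. Dividing $\Delta$ by $(p'-p)^2$, we see that the
slope $s=(L'-L)/(p'-p)$ satisfies
\[s(L-sp)=\alpha.\]
This equation in $s$ has at most two real roots, and they are positive because
$L,p,\alpha>0$. The slope is a continuous function of $(x',y')$ on the connected
set $R\setminus\{(x,y)\}$, so it is constant. Write it as $1/z$. Then
\[L'=(L-sp)+sp'=\alpha z+p'/z\]
throughout $R$, that is, $F_\mu=f_z$ on $R$ by \eqref{eq-line}.

Polynomials $f_z$ with different $z$ do not agree on any non-empty open set.
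Hence $z$ is locally constant on $U_\mu$, and on each component $V$ of $U_\mu$
we have $F_\mu=f_z$ for a single $z>0$. It remains to identify $V$. Since
\[x-f_z=\frac{(x-\alpha z)(z-y)}{(1-\alpha)z}\qquad\mbox{and}\qquad
  y-f_z=\frac{(y-\alpha z)(z-x)}{(1-\alpha)z},\]
the set $D=\{(x,y)\in\RR^2:f_z(x,y)<\min(x,y)\}$ has three components: the
square $Q_z$ and the unbounded quadrants $\{x<\alpha z,\ y>z\}$ and
$\{x>z,\ y<\alpha z\}$. The set $V$ is a connected open subset of $D$. Its
boundary points lie in $[0,1]^2\setminus U_\mu$, so they satisfy
$f_z=F_\mu=\min(x,y)$ and are not in $D$. Thus $V$ is a component of $D$. As
$V\subseteq(0,1)^2$, we conclude that $V=Q_z$ and $z\le 1$.
\end{proof}

One more density now determines which squares occur.

\begin{theorem}
\label{thm-rand}
The permuton $\mu^r_\alpha$ is finitely forcible for all $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
Let $\mu$ satisfy \eqref{eq-r} and
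$\int F_\mu\dif\lambda=\int F_{\mu^r_\alpha}\dif\lambda$. Both conditions
prescribe values of expressible functions by Lemma~\ref{lm-sample}, so it is
enough to show that $\mu=\mu^r_\alpha$.

By Lemma~\ref{lm-block}, there is a set $Z\subseteq(0,1]$ such that the squares
$Q_z$, $z\in Z$, are disjoint, $F_\mu=f_z$ on $Q_z$, and $F_\mu=\min(x,y)$
elsewhere. Rescaling each $Q_z$ to the unit square, where
$\int(\min(x,y)-xy)\dif\lambda=1/12$, we obtain
\[\int\big(\min(x,y)-F_\mu(x,y)\big)\dif\lambda
  =\frac{(1-\alpha)^3}{12}\sum_{z\in Z}z^3.\]
The same formula holds for $\mu^r_\alpha$ with $Z_\alpha$ in place of $Z$.
Lemma~\ref{lm-pack} with $k=3$ gives $Z=Z_\alpha$, and therefore
$F_\mu=F_{\mu^r_\alpha}$.
\end{proof}

\section{Graphons with infinite structure}
\label{sect-graphon}

Let $W$ be a graphon and let $\vec a=(a_i)_{i\ge 1}$ be an infinite sequence of
positive reals with sum one. Split $[0,1)$ into consecutive intervals $J_i$ of
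lengths $a_i$. The graphon $W_{\to\vec a}$ is a rescaled copy of $W$ on each
square $J_i\times J_i$ and is zero elsewhere. The choice
$a_i=(1-\alpha)\alpha^{i-1}$ gives $W_{\to\alpha}$, but the argument works for
every sequence.

\begin{theorem}
\label{thm-graphon}
Unless $W=0$ almost everywhere, the graphon $W_{\to\vec a}$ is not finitely
forcible.
\end{theorem}

\begin{proof}
Let $H$ be a connected graph with $k$ vertices. The integrand defining
$t(H,W_{\to\vec a})$ contributes only when all $k$ variables lie in the same
interval $J_i$. Hence
\begin{equation}
t(H,W_{\to\vec a})=t(H,W)\sum_{i=1}^\infty a_i^k.\label{eq-sum}
\end{equation}

Fix $n\ge 1$. Since the $a_i$ are positive and tend to zero, there is a set $N$
of $n+1$ indices for which they are distinct. The polynomial
$q(x)=\prod_{i\in N}(x-a_i)$ changes sign at each of its roots. So for a small
$\varepsilon>0$, the polynomial $q-\varepsilon$ also has $n+1$ positive roots;
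call them $b_i$, $i\in N$. Put $b_i=a_i$ for $i\notin N$. The two polynomials
differ only in the constant term, so Newton's identities give
\[\sum_{i\in N}b_i^k=\sum_{i\in N}a_i^k\qquad\mbox{for $k=1,\ldots,n$.}\]
In particular, $\vec b$ has sum one. By \eqref{eq-sum} and multiplicativity,
every graph with at most $n$ vertices has the same density in $W_{\to\vec b}$ as
in $W_{\to\vec a}$.

However, since the lower powers cancel,
\[\sum_{i\in N}\big(b_i^{n+1}-a_i^{n+1}\big)
 =\sum_{i\in N}\big(q(b_i)-q(a_i)\big)=(n+1)\varepsilon\ne 0.\]
The star $K_{1,n}$ has $n+1$ vertices and
$t(K_{1,n},W)=\int_0^1\big(\int_0^1W(x,y)\dif y\big)^n\dif x>0$. By
\eqref{eq-sum}, its densities in $W_{\to\vec b}$ and $W_{\to\vec a}$ differ. So
the graphs with at most $n$ vertices do not force $W_{\to\vec a}$, and $n$ was
arbitrary.
\end{proof}

Combining the last three theorems gives the result announced in the title.

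\begin{corollary}
For all $\alpha\in(0,1)$, the permutons $\mu^m_\alpha$ and $\mu^r_\alpha$ are
finitely forcible and their associated graphons are not.
\end{corollary}

\begin{proof}
Points of different blocks never form an inversion, and rescaling a block
preserves its inversions. So the associated graphons are $W_{\to\alpha}$ with
$W=1$ and with $W=W_\lambda$, respectively. Neither choice of $W$ vanishes
almost everywhere, since $t(K_2,W)$ equals $1$ and $1/2$. Now apply
Theorems~\ref{thm-mono}, \ref{thm-rand} and~\ref{thm-graphon}.
\end{proof}

\section{Conclusion}

The proofs show where the two kinds of limits differ. Graph densities see the
block sizes only through their power sums, and finitely many power sums leave
room to move. Permutation densities also see the position of a block, and so one
equation can tie the size of every block to its position.

We have not tried to keep the forcing permutations small. Counting the points
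used in Lemma~\ref{lm-sample} gives order at most $4$ for $\mu^m_\alpha$ and at
most $18$ for $\mu^r_\alpha$, independently of $\alpha$. Both arguments in
Section~\ref{sect-infinite} use the explicit form of the block, and they do not
answer the following question.

\begin{problem}
Let $\nu$ be a finitely forcible permuton and let $\alpha\in(0,1)$. Is the
permuton obtained by placing a rescaled copy of $\nu$ in each square $Q_z$,
$z\in Z_\alpha$, finitely forcible?
\end{problem}

\begin{thebibliography}{99}

\bibitem{bcr}
J.~Bochnak, M.~Coste, and M.-F.~Roy:
{\bf Real algebraic geometry},
Springer, Berlin, 1998.

\bibitem{bfw}
J.~Borga, V.~F\'eray, and P.~Winkler:
Permutons,
preprint, arXiv:2611.12104.

\bibitem{bi}
P.~Borwein and C.~Ingalls:
The Prouhet--Tarry--Escott problem revisited,
{\em L'Enseignement Math\'ematique} {\bf 40} (1994), 3--27.

\bibitem{cgw}
F.R.K.~Chung, R.L.~Graham, and R.M.~Wilson:
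Quasi-random graphs,
{\em Combinatorica} {\bf 9} (1989), 345--362.

\bibitem{ckm}
J.W.~Cooper, D.~Kr\'al', and T.L.~Martins:
Finitely forcible graph limits are universal,
{\em Advances in Mathematics} {\bf 340} (2018), 819--854.

\bibitem{ggkk}
R.~Glebov, A.~Grzesik, T.~Klimo\v sov\'a, and D.~Kr\'al':
Finitely forcible graphons and permutons,
{\em Journal of Combinatorial Theory, Series B}, {\bf 110} (2015), 112--135.
Theorem numbers refer to arXiv:1307.2444.

\bibitem{hoeffding}
W.~Hoeffding:
A non-parametric test of independence,
{\em Annals of Mathematical Statistics} {\bf 19} (1948), 546--557.

\bibitem{hkmrs}
C.~Hoppen, Y.~Kohayakawa, C.G.~Moreira, B.~R\'ath, and R.M.~Sampaio:
Limits of permutation sequences,
{\em Journal of Combinatorial Theory, Series B}, {\bf 103} (2013), 93--113.

\bibitem{janson}
S.~Janson:
Connectedness in graph limits,
preprint, arXiv:0802.3795.

\bibitem{kp}
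D.~Kr\'al' and O.~Pikhurko:
Quasirandom permutations are characterized by 4-point densities,
{\em Geometric and Functional Analysis} {\bf 23} (2013), 570--579.

\bibitem{book}
L.~Lov\'asz:
{\bf Large networks and graph limits},
AMS, Providence, RI, 2012.

\bibitem{lsos}
L.~Lov\'asz and V.T.~S\'os:
Generalized quasirandom graphs,
{\em Journal of Combinatorial Theory, Series B}, {\bf 98} (2008), 146--163.

\bibitem{lsz}
L.~Lov\'asz and B.~Szegedy:
Finitely forcible graphons,
{\em Journal of Combinatorial Theory, Series B}, {\bf 101} (2011), 269--301.

\end{thebibliography}
\end{document}
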